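\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\begin{document}

\title{A Short Route to It\^{o}'s Formula and Stochastic Differential
Equations under $G$--Expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract. }{\small We give a short proof of Peng's existence
and uniqueness theorem for stochastic differential equations driven by a
multi-dimensional $G$--Brownian motion $B$. We estimate Riemann sums in which
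products $\Delta B^{i}\Delta B^{j}$ take the place of the increments of
$\langle B^{i},B^{j}\rangle$, and pass to the limit afterwards. One elementary
lemma on these sums yields the quadratic variation, the stochastic integrals,
It\^{o}'s formula and the contraction estimate. Conditional expectations, the
distribution of $\langle B\rangle$ and the representation of $G$--expectation
by probability measures are not needed.}

\medskip
\noindent\textbf{MSC Classification Numbers: }60H10, 60H05, 60G65

\section{Introduction}

Our aim is a short, self-contained proof of the theorem of Peng
\cite[Section 7]{Peng}: if $B$ is a $d$--dimensional $G$--Brownian motion and
the coefficients are Lipschitz, then
\[
dX_{t}=b(X_{t})\,dt+\sigma_{j}(X_{t})\,dB_{t}^{j}
+h_{ij}(X_{t})\,d\langle B^{i},B^{j}\rangle_{t},\qquad X_{0}\in\R^{n},
\]
has exactly one solution in $M_{G}^{2}(0,T;\R^{n})$. As in \cite{Peng}, the
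dimensions and the horizon are arbitrary and $G$ may be degenerate. The method
also gives the other principal result of that paper, the $G$--It\^{o} formula.

The theorem follows from Banach's fixed point theorem as soon as the three
integrals are bounded in mean square. The difficulty lies in the last one,
because $\langle B\rangle$ is random and is given only as a limit. The proofs
we know first take this limit and then study it until the integral can be
estimated. We estimate first. The product
$\xi\,\Delta B^{i}\Delta B^{j}$ has $L^{2}$--norm at most a constant times
$\|\xi\|\,\Delta t$, so the triangle inequality bounds a sum of such products
uniformly in the partition, and the limit inherits the bound. The same products
are the terms produced by Taylor's formula. It\^{o}'s formula therefore takes
one expansion and one passage to the limit.

In \cite{Peng} the calculus is built on conditional $G$--expectations. The
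inequality quoted there for the $d\langle B\rangle$ term of the equation is a
first moment bound. The required mean square bound can be derived from
Section 5.3 of that paper, which shows that $\langle B\rangle$ has independent,
stationary increments and computes their second moment. Later treatments use
the inequality $\langle B^{i}\rangle_{t}-\langle B^{i}\rangle_{s}\leq c(t-s)$,
obtained in \cite[Chapter III]{PengBook} by identifying the distribution of
$\langle B\rangle$. Gao \cite{Gao} and Bai and Lin \cite{BaiLin} combine it with
the representation of Denis, Hu and Peng \cite{DHP} and with classical
martingale inequalities; see also \cite{BKN} for an approach by duality. The
representation gives more than we claim here, such as pathwise estimates and
It\^{o}'s formula for general $C^{1,2}$--functions \cite{LiPeng}. For the two
results of \cite{Peng}, all of these steps can be omitted.

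The idea we use is old in linear probability. McShane \cite{McS72,McS74} defined
second order integrals $\int f\,dz\,dz$ by sums of products of increments, and
studied equations containing them under conditional moment bounds. L\^{e}
\cite{Le} obtains quadratic variations and It\^{o}'s formula from such sums by
his stochastic sewing lemma. The sums also occur in \cite[Section 5.4]{Peng},
where their convergence is stated after the integral has been constructed. Our
contribution is to show that, when they are taken as the starting point, two
unconditional inequalities and subadditivity suffice, and that both
inequalities can be read off from explicit supersolutions of the $G$--heat
equation. The final contraction is not new: it is the classical one, with a
weighted norm of Bielecki's type \cite{Bie}, as in \cite{Peng}.

Section 2 recalls the definitions, and Section 3 proves the two inequalities.
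Section 4 treats the sums, the integral and It\^{o}'s formula. The theorem is
proved in Section 5, which does not use It\^{o}'s formula. The Appendix contains
a routine truncation argument. From the theory of $G$--expectation we take only
its definition.

\section{$G$--expectation: the framework}

Fix $T>0$ and a nonempty, bounded, closed set $\Gamma\subset\R^{d\times d}$. For
a symmetric matrix $A$ put
$G(A)=\frac12\sup_{\gamma\in\Gamma}\mathrm{tr}[\gamma\gamma^{T}A]$. Choose
$\kappa>0$ with $\mathrm{tr}[\gamma\gamma^{T}]\leq\kappa$ on $\Gamma$. Then
\begin{equation}
G(A)\leq\kappa a/2\qquad\text{whenever }A\leq aI,\ a\geq0. \label{G}
\end{equation}
For a bounded Lipschitz function $g$ on $\R^{d}$, let $P_{t}(g)=u(t,0)$, where
$u$ is the bounded continuous viscosity solution of
\[
\partial_{t}u=G(D^{2}u),\qquad u(0,\cdot)=g .
\]
By the definition of a viscosity solution, if $\psi\in C^{1,2}$ and $u-\psi$ has
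a local maximum at a point with $t>0$, then $\partial_{t}\psi\leq G(D^{2}\psi)$
at that point.

Let $B$ be the canonical process on the continuous $\R^{d}$--valued paths
starting at $0$, and write $B_{s,t}=B_{t}-B_{s}$. Let $L_{ip}(\cH_{t})$ consist
of the functions $\phi(B_{t_{1}},\dots,B_{t_{k}})$ with $t_{1},\dots,t_{k}\leq t$
and $\phi$ bounded and Lipschitz.

\begin{definition}
The $G$\textbf{--expectation} is the monotone, subadditive, positively
homogeneous and constant preserving functional $\E$ on $L_{ip}(\cH_{T})$ such
that
\[
\E[\phi(V,B_{s,t})]=\E[\psi(V)],\qquad\psi(v)=P_{t-s}(\phi(v,\cdot)),
\]
whenever $\phi$ is bounded and Lipschitz, $V=(B_{t_{1}},\dots,B_{t_{k}})$ and
$t_{1},\dots,t_{k}\leq s\leq t\leq T$.
\end{definition}

We apply this rule only to products. For $\xi\in L_{ip}(\cH_{s})$ it gives
\begin{equation}
\E[\xi\,g(B_{s,t})]=\E[\xi^{+}P_{t-s}(g)+\xi^{-}P_{t-s}(-g)]
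\leq\max_{\pm}P_{t-s}(\pm g)\;\E[|\xi|]. \label{product}
\end{equation}

Throughout, $\|X\|=\E[|X|^{2}]^{1/2}$. The inequality $2|XY|\leq aX^{2}+Y^{2}/a$,
$a>0$, gives the Cauchy--Schwarz inequality and hence the triangle inequality.
The space $L_{G}^{2}(\cH_{t})$ is the completion of $L_{ip}(\cH_{t})$ for
$\|\cdot\|$, modulo null elements (see also Remark \ref{Rem-L2}). A \emph{step
process} has the form $\theta=\sum_{k}\xi_{k}\mathbf{I}_{[t_{k},t_{k+1})}$ with
$0=t_{0}<\dots<t_{N}=T$ and $\xi_{k}\in L_{G}^{2}(\cH_{t_{k}})$. Put
\[
\|\theta\|_{s,t}=\Big(\int_{s}^{t}\|\theta_{r}\|^{2}dr\Big)^{1/2}.
\]
The space $M_{G}^{2}=M_{G}^{2}(0,T)$ is the completion of the step processes for
$\|\cdot\|_{0,T}$, that is, their closure in $L^{2}([0,T];L_{G}^{2}(\cH_{T}))$.
Those with $\xi_{k}\in L_{ip}(\cH_{t_{k}})$ are dense. We keep the same notation
for vector and matrix valued objects.

A $K$--Lipschitz map $f$ satisfies $\|f(X)-f(Y)\|\leq K\|X-Y\|$ on $L_{ip}$. It
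therefore acts on $L_{G}^{2}(\cH_{t})$, on step processes and on $M_{G}^{2}$,
with the same constant. Finally, let $\cC$ be the space of continuous curves
$Y:[0,T]\to L_{G}^{2}(\cH_{T})$ with $Y_{t}\in L_{G}^{2}(\cH_{t})$ for all $t$.
It is complete for the supremum norm. Each such curve is a uniform limit on
$[0,T)$ of step processes $\sum_{k}Y_{t_{k}}\mathbf{I}_{[t_{k},t_{k+1})}$, so
$\cC\subset M_{G}^{2}$.

\section{Two inequalities for $G$--Brownian motion}

Write $\tau_{N}(y)=(-N)\vee(y\wedge N)$.

\begin{lemma}
\label{Lem-barrier}For $p\geq2$, $N>0$ and $i=1,\dots,d$,
\[
P_{t}(\pm\tau_{N}(x^{i}))\leq\kappa t/N,\qquad
P_{t}((|x|\wedge N)^{p})\leq((p-1)\kappa t)^{p/2}.
\]
\end{lemma}

\begin{proof}
Let $w$ be continuous on $[0,\infty)\times\R^{d}$ and smooth for $t>0$. Suppose
that $\partial_{t}w\geq G(D^{2}w)$, that $w(0,\cdot)\geq g$, and that
$w\to\infty$ as $|x|\to\infty$, uniformly in $t$. For $S,\varepsilon>0$ the
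function $u-w-\varepsilon/(S-t)$ attains its maximum on $[0,S)\times\R^{d}$. A
maximum with $t>0$ would give
$\partial_{t}w+\varepsilon/(S-t)^{2}\leq G(D^{2}w)$, which is false. So the
maximum lies at $t=0$ and is negative. Hence $P_{t}(g)\leq w(t,0)$.

For the first bound take $w=\pm x^{i}+(|x|^{2}+\kappa t)/N$, and use (\ref{G})
and $|\tau_{N}(y)-y|\leq y^{2}/N$. For the second take $w=r^{p/2}$ with
$r=|x|^{2}+(p-1)\kappa t$. Then $D^{2}w\leq p(p-1)r^{p/2-1}I$, so
$G(D^{2}w)\leq\frac{\kappa}{2}p(p-1)r^{p/2-1}=\partial_{t}w$.
\end{proof}

\medskip
We shall compute in the algebra $\cP_{t}$ of functions
$\phi(B_{t_{1}},\dots,B_{t_{k}})$ with $t_{1},\dots,t_{k}\leq t$ and $\phi$
locally Lipschitz of polynomial growth. By truncation, these functions define
elements of $L_{G}^{2}(\cH_{t})$, and $\E$ is a sublinear expectation on
$\cP_{T}$. The details are in Lemma \ref{Lem-cut} of the Appendix.

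\begin{proposition}
For $s\leq t\leq T$, $\xi\in\cP_{s}$ and $p\geq2$,
\begin{align}
\E[\xi B_{s,t}^{i}]&\leq0,\label{mean}\\
\E[|\xi|\,|B_{s,t}|^{p}]&\leq((p-1)\kappa(t-s))^{p/2}\,\E[|\xi|].\label{moment}
\end{align}
\end{proposition}

\begin{proof}
Let $\xi_{N}\in L_{ip}(\cH_{s})$ be a cut-off sequence for $\xi$, as in the
Appendix. Apply (\ref{product}) and Lemma \ref{Lem-barrier} to
$\xi_{N}\tau_{N}(B_{s,t}^{i})$ and to $|\xi_{N}|(|B_{s,t}|\wedge N)^{p}$, and let
$N\to\infty$.
\end{proof}

\medskip
From now on, (\ref{mean}) and (\ref{moment}) are the only facts about
$G$--Brownian motion that we use.

\section{Stochastic integrals and It\^{o}'s formula}

\subsection{Sums of increments and of their products}

We treat the three integrals together. Put $m=1+d+d^{2}$ and
\[
\zeta_{s,t}=\big(t-s,\ (B_{s,t}^{j})_{j},\ (B_{s,t}^{i}B_{s,t}^{j})_{i,j}\big)
\in\R^{m}.
\]

\begin{definition}
A step process $\theta$ with values in $\R^{n\times m}$ is \textbf{simple} if the
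entries of $\theta_{r}$ lie in $\cP_{r}$ for each $r$. A partition
$\pi=\{s=t_{0}<\dots<t_{N}=t\}$ \textbf{fits} $\theta$ if $\theta$ is constant in
time on each $[t_{k},t_{k+1})$. We denote its mesh by $\mu(\pi)$ and set
\[
S^{\pi}(\theta)=\sum_{k=0}^{N-1}\theta_{t_{k}}\zeta_{t_{k},t_{k+1}}.
\]
\end{definition}

\begin{lemma}
\label{Lem-sums}There is a constant $C=C(\kappa,T,d,n)>0$ such that, if $\theta$
is simple, $\pi$ is a partition of $[s,t]$ that fits $\theta$, and $\pi'$ refines
$\pi$, then
\begin{align}
\|S^{\pi}(\theta)\|&\leq C\|\theta\|_{s,t},\label{stable}\\
\|S^{\pi}(\theta)-S^{\pi'}(\theta)\|&\leq C\mu(\pi)^{1/2}\|\theta\|_{s,t}.
\label{refine}
\end{align}
\end{lemma}

\begin{proof}
It is enough to consider a scalar $\theta$ and one component of $\zeta$. Write
$\Delta_{k}=t_{k+1}-t_{k}$ and $a_{k}=\theta_{t_{k}}B_{t_{k},t_{k+1}}^{j}$. For
$l<k$ we have $a_{l}\theta_{t_{k}}\in\cP_{t_{k}}$, so $\E[a_{l}a_{k}]\leq0$ by
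(\ref{mean}). Subadditivity and (\ref{moment}) with $p=2$ give
\begin{equation}
\Big\|\sum_{k}\theta_{t_{k}}B_{t_{k},t_{k+1}}^{j}\Big\|^{2}
\leq\sum_{k}\E[a_{k}^{2}]\leq\kappa\|\theta\|_{s,t}^{2}. \label{dB}
\end{equation}
The triangle inequality and (\ref{moment}) with $p=4$ give
\begin{equation}
\Big\|\sum_{k}\theta_{t_{k}}B_{t_{k},t_{k+1}}^{i}B_{t_{k},t_{k+1}}^{j}\Big\|
\leq3\kappa\sum_{k}\|\theta_{t_{k}}\|\Delta_{k}
\leq3\kappa\sqrt{T}\,\|\theta\|_{s,t}. \label{dBdB}
\end{equation}
In the same way $\|\sum_{k}\theta_{t_{k}}\Delta_{k}\|\leq\sqrt{T}\|\theta\|_{s,t}$.
This proves (\ref{stable}).

Refinement changes only the sums of products. If $\pi'$ divides an interval
$[a,b]$ of $\pi$ at the points $a=r_{0}<\dots<r_{L}=b$, then
\[
B_{a,b}^{i}B_{a,b}^{j}-\sum_{l}B_{r_{l},r_{l+1}}^{i}B_{r_{l},r_{l+1}}^{j}
=\sum_{l}B_{a,r_{l}}^{i}B_{r_{l},r_{l+1}}^{j}
+\sum_{l}B_{a,r_{l}}^{j}B_{r_{l},r_{l+1}}^{i}.
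\]
Multiply by $\theta_{a}$ and add over the intervals of $\pi$. The right side
becomes two sums of type (\ref{dB}) along $\pi'$, with coefficients
$\theta_{a}B_{a,r_{l}}^{i}$ and $\theta_{a}B_{a,r_{l}}^{j}$ in $\cP_{r_{l}}$. By
(\ref{moment}) these have norm at most $(\kappa\mu(\pi))^{1/2}\|\theta_{a}\|$. So
(\ref{dB}) bounds the total by $2\kappa\mu(\pi)^{1/2}\|\theta\|_{s,t}$.
\end{proof}

\subsection{Quadratic variation and the integral}

Let $\theta$ be simple. Comparing two partitions with their union, we see from
(\ref{refine}) that $S^{\pi}(\theta)$ converges in $L_{G}^{2}(\cH_{t})$ as
$\mu(\pi)\to0$. The limit is linear in $\theta$ and additive in the interval
$[s,t]$. By (\ref{stable}) it extends continuously to all $\theta\in M_{G}^{2}$.
We denote it by $\int_{s}^{t}\theta\,dZ$, where
\[
Z_{t}=\big(t,\ (B_{t}^{j})_{j},\ (\langle B^{i},B^{j}\rangle_{t})_{i,j}\big).
\]

This is the integral of \cite{Peng}. Indeed, constant integrands show that the
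sums $\sum_{k}B_{t_{k},t_{k+1}}^{i}B_{t_{k},t_{k+1}}^{j}$ over partitions of
$[0,t]$ converge, and their limit is by definition (and polarization)
$\langle B^{i},B^{j}\rangle_{t}$. Multiplication by an element of $L_{ip}$ is
continuous for $\|\cdot\|$. So for a step process with values in $L_{ip}$ our
integral equals $\sum_{k}\theta_{t_{k}}(Z_{t_{k+1}}-Z_{t_{k}})$. The integrals of
\cite{Peng} are defined by extending this expression continuously, in the norms
used here or in the weaker first moment norms. By density, for
$\theta=(\alpha,(\beta_{j}),(\eta_{ij}))\in M_{G}^{2}$,
\[
\int_{s}^{t}\theta\,dZ=\int_{s}^{t}\alpha\,dr+\int_{s}^{t}\beta_{j}\,dB^{j}
+\int_{s}^{t}\eta_{ij}\,d\langle B^{i},B^{j}\rangle .
\]
Here and below, repeated indices $i,j$ are summed.

\begin{proposition}
\label{Prop-int}Let $\theta\in M_{G}^{2}$. Then $\int_{0}^{\cdot}\theta\,dZ\in\cC$
and
\begin{equation}
\Big\|\int_{s}^{t}\theta\,dZ\Big\|\leq C\|\theta\|_{s,t}. \label{bound}
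\end{equation}
If $\vartheta$ is simple and $\pi$ is a partition of $[s,t]$ that fits
$\vartheta$, then
\begin{equation}
\Big\|S^{\pi}(\vartheta)-\int_{s}^{t}\theta\,dZ\Big\|
\leq C\|\vartheta-\theta\|_{s,t}+C\mu(\pi)^{1/2}\|\vartheta\|_{s,t}.
\label{approx}
\end{equation}
\end{proposition}

\begin{proof}
The bound (\ref{bound}) is the limit of (\ref{stable}), and it implies continuity
in $t$. For (\ref{approx}), let $\mu(\pi')\to0$ in (\ref{refine}) for
$\vartheta$, and apply (\ref{bound}) to $\vartheta-\theta$.
\end{proof}

\subsection{It\^{o}'s formula}

Let $\Phi\in C^{2}(\R^{n})$, with $D\Phi$ and $D^{2}\Phi$ bounded and $D^{2}\Phi$
Lipschitz. For $x\in\R^{n}$ and
$\theta=(\alpha,(\beta_{j}),(\eta_{ij}))\in\R^{n\times m}$, define the row vector
\[
\Psi(x,\theta)=\Big(D\Phi(x)\alpha,\ \big(D\Phi(x)\beta_{j}\big)_{j},\
\big(D\Phi(x)\eta_{ij}+\tfrac12D^{2}\Phi(x)(\beta_{i},\beta_{j})\big)_{i,j}\Big).
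\]
In this notation the formula of \cite[Section 5.5]{Peng} reads as follows.

\begin{proposition}
Let $\theta\in M_{G}^{2}$ be bounded, let $X_{0}\in\R^{n}$, and put
$X_{t}=X_{0}+\int_{0}^{t}\theta\,dZ$. Then, for $s\leq t\leq T$,
\[
\Phi(X_{t})-\Phi(X_{s})=\int_{s}^{t}\Psi(X,\theta)\,dZ
\qquad\text{in }L_{G}^{2}(\cH_{t}).
\]
\end{proposition}

\begin{proof}
We may take $s=0$. Let $R$ bound the entries of $\theta$. The map $\Psi$ is
bounded and Lipschitz on $\R^{n}\times[-R,R]^{n\times m}$, so
$\Psi(X,\theta)\in M_{G}^{2}$. Let $\vartheta$ be simple with entries bounded by
$R$, and let $\pi$ be a partition of $[0,t]$ that fits it. Define
\[
Y_{0}=X_{0},\qquad Y_{t_{k+1}}=Y_{t_{k}}+\vartheta_{t_{k}}\zeta_{t_{k},t_{k+1}},
\qquad Y_{r}=Y_{t_{k}}\ \text{ for }r\in[t_{k},t_{k+1}).
\]
Put $\rho_{k}=|B_{t_{k},t_{k+1}}|+\Delta_{k}^{1/2}$. In the increment of $Y$, the
part linear in $B_{t_{k},t_{k+1}}$ is $O(\rho_{k})$ and the rest is
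$O(\rho_{k}^{2})$. Taylor's formula thus gives, on every path,
\[
\big|\Phi(Y_{t_{k+1}})-\Phi(Y_{t_{k}})
-\Psi(Y_{t_{k}},\vartheta_{t_{k}})\zeta_{t_{k},t_{k+1}}\big|
\leq c(\rho_{k}^{3}+\rho_{k}^{6}).
\]
By (\ref{moment}) the right side has norm $O(\Delta_{k}^{3/2})$. Adding over $k$,
we get
\begin{equation}
\big\|\Phi(Y_{t})-\Phi(X_{0})-S^{\pi}(\Psi(Y,\vartheta))\big\|
\leq c'\mu(\pi)^{1/2}, \label{taylor}
\end{equation}
where $c$ and $c'$ do not depend on $\vartheta$ or $\pi$.

Now let $\mu(\pi)\to0$ and $\vartheta\to\theta$ in $M_{G}^{2}$. Such $\vartheta$
are obtained by applying $\tau_{R}$ to the entries of any simple approximations.
By (\ref{approx}), $\max_{k}\|Y_{t_{k}}-X_{t_{k}}\|\to0$. In particular
$\Phi(Y_{t})\to\Phi(X_{t})$. Since $X\in\cC$, we also have $\|Y-X\|_{0,t}\to0$,
and so $\|\Psi(Y,\vartheta)-\Psi(X,\theta)\|_{0,t}\to0$. By (\ref{approx}) again,
the sum in (\ref{taylor}) tends to $\int_{0}^{t}\Psi(X,\theta)\,dZ$.
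\end{proof}

\section{Stochastic differential equations}

Let $X_{0}\in\R^{n}$ and let $b,\sigma_{j},h_{ij}:\R^{n}\to\R^{n}$ be Lipschitz.
We look for $X\in M_{G}^{2}(0,T;\R^{n})$ such that, as elements of this space,
\begin{equation}
X_{t}=X_{0}+\int_{0}^{t}b(X_{s})\,ds+\int_{0}^{t}\sigma_{j}(X_{s})\,dB_{s}^{j}
+\int_{0}^{t}h_{ij}(X_{s})\,d\langle B^{i},B^{j}\rangle_{s}. \label{SDE}
\end{equation}
Let $K>0$ be a Lipschitz constant of $F=(b,(\sigma_{j}),(h_{ij}))$. The equation
says that $X=\Lambda(X)$, where
\[
\Lambda_{t}(Y)=X_{0}+\int_{0}^{t}F(Y)\,dZ .
\]

\begin{theorem}
Equation (\ref{SDE}) has exactly one solution in $M_{G}^{2}(0,T;\R^{n})$. The
solution has a representative in $\cC$, for which (\ref{SDE}) holds in
$L_{G}^{2}(\cH_{t})$ for every $t\in[0,T]$.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop-int}, $\Lambda$ maps $M_{G}^{2}$ into $\cC$. So the
solutions in $M_{G}^{2}$ are exactly the fixed points of $\Lambda$ in $\cC$. Put
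$\lambda=2C^{2}K^{2}$ and give $\cC$ the complete norm
$\|Y\|_{\ast}=\sup_{t\leq T}e^{-\lambda t}\|Y_{t}\|$. By (\ref{bound}),
\[
\|\Lambda_{t}(Y)-\Lambda_{t}(Y')\|^{2}
\leq C^{2}K^{2}\int_{0}^{t}\|Y_{s}-Y_{s}'\|^{2}ds
\leq\tfrac14e^{2\lambda t}\|Y-Y'\|_{\ast}^{2}.
\]
Thus $\|\Lambda(Y)-\Lambda(Y')\|_{\ast}\leq\frac12\|Y-Y'\|_{\ast}$, and Banach's
fixed point theorem applies.
\end{proof}

\section{Appendix: Functions of polynomial growth}

In \cite{PengBook} functions of polynomial growth are admitted from the start.
Since \cite{Peng} begins with bounded functions, we include the standard
truncation that connects the two settings. It uses only (\ref{product}) and
Lemma \ref{Lem-barrier}.

For a finite list $V=(V_{l})$ of increments of $B$, put $|V|=\max_{l}|V_{l}|$. A
sequence $(X_{N})_{N\geq1}$ in $L_{ip}(\cH_{t})$ is a \emph{cut-off sequence} for
$X\in\cP_{t}$ if, for some $V$ and $c,q\geq0$ independent of $N$,
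\[
|X_{N}|\leq c(1+|V|)^{q},\qquad X_{N}=X\ \text{ on }\{|V|\leq N\}.
\]
Both conditions remain true when $V$ is enlarged. If $X=\phi(V)$, one such
sequence is $X_{N}=X\cdot\big(1\wedge(2-|V|/N)^{+}\big)$.

\begin{lemma}
\label{Lem-cut}All cut-off sequences for $X\in\cP_{t}$ converge in
$L_{G}^{2}(\cH_{t})$ to one limit, which we identify with $X$. The functional
$\E[X]=\lim_{N}\E[X_{N}]$ is monotone, subadditive and positively homogeneous on
$\cP_{T}$, and $\|X\|^{2}=\E[X^{2}]$.
\end{lemma}

\begin{proof}
Take two cut-off sequences $(X_{N})$, $(X_{N}')$ with common $V,c,q$, and put
$p=2q+2$. For $M\geq N$ the function $D=|X_{N}-X_{M}'|^{2}$ vanishes where
$|V|\leq N$. Hence $D\leq c'N^{-2}|V|^{p}$, with $c'>0$ independent of $M$ and
$N$. As $D$ is bounded, for $R$ large enough we have
\[
D\leq c'N^{-2}\sum_{l}(|V_{l}|\wedge R)^{p}.
\]
By (\ref{product}) and Lemma \ref{Lem-barrier}, $\E[D]\leq c''N^{-2}$, with $c''$
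independent of $M$, $N$ and $R$. This proves the first assertion.

Let $f$ be locally Lipschitz of polynomial growth, in one or several variables.
Applying $f$ to cut-off sequences for $X,Y,\dots$ gives a cut-off sequence for
$f(X,Y,\dots)$. So the identification respects linear operations, Lipschitz maps
and multiplication by elements of $L_{ip}$, and the remaining assertions pass to
the limit from $L_{ip}$. For monotonicity, note that $X_{N}\wedge Y_{N}$ is a
cut-off sequence for $X$ when $X\leq Y$.
\end{proof}

\begin{remark}
\label{Rem-L2}Our definition of $L_{G}^{2}$ is the one now in common use. In
\cite{Peng} the space is described as $\{X\in L_{G}^{1}:X^{2}\in L_{G}^{1}\}$,
where $L_{G}^{1}$ is the completion of $L_{ip}$ for $\E[|\cdot|]$. The two agree.
For $X,Y\in L_{ip}$ we have
\[
\|X\|^{2}\leq\|X\|\,\|X-Y\|+\sup|Y|\;\E[|X|],
\]
so a $\|\cdot\|$--Cauchy sequence that tends to $0$ in $L_{G}^{1}$ tends to $0$
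for $\|\cdot\|$. Thus our space embeds in $L_{G}^{1}$, and squares of its
elements lie in $L_{G}^{1}$ by the Cauchy--Schwarz inequality. Conversely, let
$X,X^{2}\in L_{G}^{1}$. Truncating approximations of $X$ shows that $\tau_{N}(X)$
lies in our space. This sequence tends to $X$ in $L_{G}^{1}$, and it is
$\|\cdot\|$--Cauchy because
$|\tau_{M}(X)-\tau_{N}(X)|^{2}\leq(X^{2}-N^{2})^{+}$ for $M\geq N$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BaiLin}X. Bai and Y. Lin, On the existence and uniqueness of solutions
to stochastic differential equations driven by $G$-Brownian motion with
integral-Lipschitz coefficients, arXiv:1002.1046.

\bibitem{BKN}D. Bartl, M. Kupper and A. Neufeld, Stochastic integration and
differential equations for typical paths, arXiv:1805.09652.

\bibitem{Bie}A. Bielecki, Une remarque sur la m\'{e}thode de
Banach--Cacciopoli--Tikhonov dans la th\'{e}orie des \'{e}quations
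diff\'{e}rentielles ordinaires, Bull. Acad. Polon. Sci. Cl. III 4 (1956),
261--264.

\bibitem{DHP}L. Denis, M. Hu and S. Peng, Function spaces and capacity related to
a sublinear expectation: application to $G$-Brownian motion paths, Potential
Anal. 34 (2011), 139--161.

\bibitem{Gao}F. Gao, Pathwise properties and homeomorphic flows for stochastic
differential equations driven by $G$-Brownian motion, Stochastic Process. Appl.
119 (2009), 3356--3382.

\bibitem{Le}K. L\^{e}, A stochastic sewing lemma and applications,
arXiv:1810.10500.

\bibitem{LiPeng}X. Li and S. Peng, Stopping times and related It\^{o}'s calculus
with $G$-Brownian motion, arXiv:0910.3871.

\bibitem{McS72}E. J. McShane, Stochastic differential equations and models of
random processes, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. 3,
Univ. of California Press, 1972.

\bibitem{McS74}E. J. McShane, Stochastic Calculus and Stochastic Models, Academic
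Press, 1974.

\bibitem{Peng}S. Peng, Multi-dimensional $G$-Brownian motion and related
stochastic calculus under $G$-expectation, Stochastic Process. Appl. 118 (2008),
2223--2253. Section numbers refer to arXiv:math/0601699, version of November 9,
2006.

\bibitem{PengBook}S. Peng, Nonlinear Expectations and Stochastic Calculus under
Uncertainty, arXiv:1002.4546.

\end{thebibliography}

\end{document}
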